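\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\om}{\omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Fix}{M^{\mbS^1}}

\begin{document}

\title[Hypersemitoric extensions without blowups]{Extending Hamiltonian $\mbS^1$-spaces to hypersemitoric systems without blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hohloch \& Palmer proved that the Hamiltonian $J$ of an effective $\mbS^1$-action on a compact connected symplectic four-manifold is always the first component of a \emph{hypersemitoric} system $(J,H)$, that is, of an integrable system whose singular points are non-degenerate or parabolic. We give a short proof which uses no classification theorem and no surgery. An orientation of the graph of $\Z_k$-spheres lets us write down $H$ near the non-free orbits, and one application of Sard's theorem takes care of the free orbits. The same argument shows that compactness is unnecessary.
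\end{abstract}

\maketitle

\section{Introduction}

Many integrable systems of classical mechanics have a rotational symmetry, so that one of their conserved quantities generates a circle action. One may reverse the point of view: start from the circle action, and look for a second conserved quantity whose singularities are as mild as possible. In dimension four this problem was solved by Hohloch \& Palmer~\cite{HP}. The purpose of this paper is to derive their theorem from basic differential topology.

\subsection{\texorpdfstring{$\mbS^1$}{S1}-actions and their extensions}

Throughout, $(M,\om)$ is a connected symplectic four-manifold, all functions are smooth, and the Hamiltonian vector field of $f$ is given by $\om(\X^f,\cdot)=-\dd f$. If $M$ is compact and the flow of $\X^J$ is an effective action of $\mbS^1=\R/2\pi\Z$, then $(M,\om,J)$ is called a \emph{Hamiltonian $\mbS^1$-space}.

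A function $H$ Poisson commutes with $J$ exactly when it is invariant under the action. The points where $\dd J$ and $\dd H$ are linearly dependent are then the \emph{singular points} of $F=(J,H)$, and $(M,\om,F)$ is an \emph{integrable system} if they form a set of measure zero. Non-degenerate and parabolic singular points are recalled in Section~\ref{sec:prelims}.

\begin{definition}[{Hohloch \& Palmer~\cite[Definition 1.6]{HP}}]
Suppose that $J$ is proper and generates an effective $\mbS^1$-action. An integrable system $(M,\om,(J,H))$ is \emph{hypersemitoric} if each of its singular points is non-degenerate or parabolic.
\end{definition}

\subsection{Main results}

We give a new proof of the following statement.

\begin{theorem}[{Hohloch \& Palmer~\cite[Theorem 1.7]{HP}}]\label{thm:main}
For every Hamiltonian $\mbS^1$-space $(M,\om,J)$ there is a smooth function $H\colon M\to\R$ for which $(M,\om,(J,H))$ is a hypersemitoric system. Moreover, $H$ can be chosen so that the parabolic points form finitely many $\mbS^1$-orbits.
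\end{theorem}

The case of a non-compact manifold with proper $J$ is left open in~\cite[Remark 1.11]{HP}. Our proof covers it as well.

\begin{theorem}\label{thm:noncompact}
Let $J$ generate an effective $\mbS^1$-action on a connected, possibly non-compact, symplectic four-manifold $(M,\om)$. Then there is an integrable system $(M,\om,(J,H))$ each of whose singular points is non-degenerate or parabolic. In particular, it is hypersemitoric if $J$ is proper.
\end{theorem}

\subsection{Background and relation to other works}

Karshon~\cite{Karshon} classified Hamiltonian $\mbS^1$-spaces, showed that they are blowups of a few minimal models, and determined which of them extend to toric systems. Hohloch \& Palmer construct systems on the minimal models and carry them through the blowups. Besides Karshon's theorems, this requires the construction of semitoric systems by Pelayo \& V\~u Ng\d{o}c~\cite{PVN}, symplectic gluing, the Hamiltonian-Hopf bifurcations of Dullin \& Pelayo~\cite{DP}, and an argument, ending in Cerf theory~\cite{Cerf}, which enlarges the resulting flaps until the blowups fit on them. We know of no other proof; for later developments see the surveys~\cite{HHM,Palmer}. The proof below needs none of these tools, nor any normal form theorem for integrable systems. Its ingredients are the standard local theory of compact group actions (slices and the equivariant Darboux theorem), the existence of Morse functions, and Sard's theorem.

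Several of the ideas have precedents. The closest is~\cite[Remark 1.12]{HP}, where Hohloch \& Palmer conjecture that hypersemitoric systems are open and dense among all extensions of $J$. They suggest viewing $H$ as a one-parameter family of functions on the reduced spaces and perturbing it as in Cerf~\cite{Cerf}, and they name the singular points of the reduced spaces as an obstacle. On the free orbits we follow this suggestion, and our argument there is a version of the classical proof that birth-death points are generic. Kalashnikov~\cite{Kal} had earlier studied the generic degenerate circles of integrable systems; see also Kudryavtseva~\cite{Kud}. Le Floch \& Palmer~\cite{LFP} give tools for recognizing parabolic points, and in their explicit examples they add a correction term to $H$ to control it along $\Z_k$-spheres.

What we add is Proposition~\ref{prop:nonfree}, which removes the obstacle for every Hamiltonian $\mbS^1$-space. Perturbation alone cannot do this: Example~\ref{ex:obstruction} shows that the conjectured density fails in the $C^\infty$ topology.

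\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

The points of a $\Z_k$-sphere are singular for every choice of $H$. We make them non-degenerate by arranging that $H$, restricted to the levels of $J$, has a transverse minimum all along the sphere, or else a transverse maximum all along the sphere. This is a choice of one sign per sphere, and the signs are coupled where two spheres meet. Since at most two spheres pass through any point, the spheres form paths and cycles. We walk along these, and choose a minimum when $J$ increases and a maximum when $J$ decreases. (For a toric system, this amounts to walking counterclockwise around the momentum polygon.) Near a fixed surface we pull back a Morse function. The degenerate points which remain form a compact set of free orbits, and there we add generic quadratic polynomials multiplied by cutoff functions.

\subsection{Outline of paper}

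Section~\ref{sec:prelims} collects definitions and standard facts. Section~\ref{sec:example} contains an example which motivates the proof but is not used in it. Both theorems are proved in Section~\ref{sec:extending}.

\section{Preliminaries}\label{sec:prelims}

Until Section~\ref{sec:noncompact}, $(M,\om,J)$ is a Hamiltonian $\mbS^1$-space equipped with an invariant Riemannian metric. We write $\Fix=\{\dd J=0\}$ for the fixed point set and $N$ for the closed set of points with non-trivial stabilizer.

\subsection{Fixed points and \texorpdfstring{$\Z_k$}{Zk}-spheres}

The following facts are standard, cf.\ Karshon~\cite[Section 2.1]{Karshon}. We include the argument since we return to it in Section~\ref{sec:noncompact}.

\begin{lemma}\label{lem:structure}\leavevmode
\begin{enumerate}
\item Each $p\in\Fix$ is the center of an invariant Darboux ball with complex coordinates $(z,w)$ in which
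\begin{equation}\label{eq:J}
 J=J(p)+\tfrac12\bigl(m|z|^2+n|w|^2\bigr)
\end{equation}
for coprime integers $m,n$, the \emph{weights}. Thus $\Fix$ consists of finitely many isolated points (where $mn\neq0$) and symplectic surfaces (where the weights are $0$ and $\pm1$).
\item $N$ is the union of $\Fix$ and finitely many invariant symplectic spheres, the \emph{$\Z_k$-spheres}. Each such sphere $Z$ is a component of the fixed set of a cyclic subgroup $\Z_k$ with $k\geq2$. It contains exactly two fixed points, its \emph{poles}, which are the minimum and maximum of $J|_Z$. The poles are isolated fixed points, $Z$ is a coordinate axis in the ball around each of them, and distinct spheres meet only in poles.
\end{enumerate}
\end{lemma}

\begin{proof}
An isometry of a connected manifold which fixes a non-empty open set pointwise is the identity. So (1) follows from the equivariant Darboux theorem and effectiveness.

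Let $q$ have stabilizer $\Z_k$ with $k\geq 2$, and let $Z=Z(q)$ be the component through $q$ of the fixed set of $\Z_k$. This is a closed invariant symplectic submanifold which contains a circle and is not open, hence a surface. If $q'\in Z$ is not fixed then $Z(q')\subset Z$, so $Z(q')=Z$. Thus distinct surfaces share only fixed points. There are finitely many of them since, by the slice theorem, only finitely many stabilizers occur.

The critical points of $J|_Z$ are the fixed points in $Z$. In the ball around such a point, $Z$ is a coordinate axis. Its weight is a multiple of $k$, and is non-zero because the action on $Z$ is non-trivial. Hence the point is isolated in $\Fix$, and $J|_Z$ is a Morse function without saddles. It follows that $Z$ is a sphere and that $J|_Z$ has exactly two critical points.
\end{proof}

\subsection{Non-degenerate singular points}\label{sec:nondeg}

Let $H$ be invariant and let $p$ be a singular point of $F=(J,H)$. We use the usual definitions, see Bolsinov \& Fomenko~\cite[Section 1.8]{BF}. They involve only the $2$-jet of $F$ at $p$, so they make sense before we know that $F$ is integrable.

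\begin{itemize}
\item If $\dd F(p)=0$, then $p$ is \emph{non-degenerate} if $\dd^2J(p)$ and $\dd^2H(p)$ span a Cartan subalgebra of the Lie algebra $\mathfrak{sp}(4,\R)$ of quadratic forms on $T_pM$. We need only the following case: $T_pM$ is the sum of two $\om$-orthogonal planes, and the span has a basis consisting of one non-degenerate form on each plane. Such a form is called an \emph{elliptic} component if it is definite and a \emph{hyperbolic} one otherwise.
\item If $\dd F(p)$ has rank one, choose $(\alpha,\beta)\neq(0,0)$ with $\dd(\alpha J+\beta H)(p)=0$. Then $p$ is \emph{non-degenerate} if $\dd^2(\alpha J+\beta H)(p)$ has rank two on $\ker\dd F(p)$.
\end{itemize}

Suppose that $\dd J(p)\neq0$. Then $p$ is singular if and only if it is a critical point of the restriction of $H$ to the level of $J$ through $p$, that is, $\dd H(p)=\kappa\,\dd J(p)$ for some $\kappa\in\R$. The Hessian of this restriction is $\dd^2(H-\kappa J)(p)|_{\ker\dd J(p)}$. By invariance it has $\X^J(p)$ in its kernel, so it induces a quadratic form
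\[
 Q_p(H)\quad\text{on the plane}\quad \ker\dd J(p)/\R\X^J(p),
\]
the \emph{reduced Hessian}. The point $p$ is non-degenerate if and only if $Q_p(H)$ is, and it is \emph{elliptic-regular} if $Q_p(H)$ is definite. Since $\kappa$ and $Q_p(H)$ depend continuously on the singular point $p$,
\begin{equation}\label{eq:closed}
 \text{the degenerate points in $M\setminus\Fix$ form a closed subset of $M\setminus\Fix$.}
\end{equation}

\begin{lemma}\label{lem:sphere}
Let $q$ be a point of a $\Z_k$-sphere $Z$ which is not a pole, and let $\nu_q$ be the normal plane of $Z$ at $q$. Then $\ker\dd J(q)=\R\X^J(q)\oplus\nu_q$, and $q$ is singular for every invariant $H$. In particular, $Q_q(H)$ is a quadratic form on $\nu_q$ which depends linearly on $H$.
\end{lemma}

\begin{proof}
The vectors fixed by $\Z_k$ are those tangent to $Z$, so every vector in $\nu_q$ has $\Z_k$-average zero. Hence the differential of any invariant function vanishes on the three-dimensional space $\R\X^J(q)\oplus\nu_q$. Apply this to $J$ and to $H$.
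\end{proof}

\subsection{Parabolic points}

\begin{definition}[{Bolsinov \& Guglielmi \& Kudryavtseva~\cite[Definition 2.1]{BGK}}]\label{def:parabolic}
Suppose that $\dd J(p)\neq0$ and $\dd H(p)=\kappa\,\dd J(p)$, and let $\tilde H$ be the restriction of $H$ to the level of $J$ through $p$. The point $p$ is \emph{parabolic} if
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\dd^2\tilde H(p)$ has rank one;
\item\label{P2} the third derivative of $\tilde H$ along some $v\in\ker\dd^2\tilde H(p)$ is non-zero;
\item\label{P3} $\dd^2(H-\kappa J)(p)$ has rank three.
\end{enumerate}
\end{definition}

In~\cite{HP} one may compose $(J,H)$ with a local diffeomorphism of $\R^2$ before testing these conditions. Our construction does not need this freedom.

\subsection{Transversality}

We use Sard's theorem in the following form.

\begin{theorem}[{Parametric transversality, see Guillemin \& Pollack~\cite[Chapter 2, \S3]{GP}}]\label{thm:sard}
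Let $W$ be a manifold, $\sigma\colon W\times\R^r\to\R^s$ a submersion, and $C\subset\R^s$ a submanifold, not necessarily closed. Then $\sigma(\cdot,a)$ is transverse to $C$ for almost every $a\in\R^r$.
\end{theorem}

\section{A motivating example}\label{sec:example}

On a $\Z_k$-sphere there can be degenerate orbits which are not parabolic and which survive all small perturbations. This phenomenon goes back to Kalashnikov~\cite{Kal}. Here is an explicit instance.

\begin{example}\label{ex:obstruction}
Let $M=\mbS^2\times\mbS^2$ be the product of two unit spheres with coordinates $(x_i,y_i,z_i)$ and the standard area forms, and set
\[
 J=z_1+3z_2,\qquad H=z_1z_2.
\]
This system is integrable because $\dd J\wedge\dd H=(z_1-3z_2)\,\dd z_1\wedge\dd z_2$. The set $Z=\{z_1=1\}$ is a $\Z_3$-sphere with $J(Z)=[-2,4]$. On the level $J=j$ we have $H=z_1(j-z_1)/3$, so
\[
 Q_q(H)=\tfrac{2-j}{3}\,(\dd x_1^2+\dd y_1^2)\qquad\text{for $q\in Z$ with $J(q)=j\in\ ]-2,4[$}.
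\]
For any invariant $H'$, the form $Q_q(H')$ is preserved by a rotation of order three, so it equals $\lambda(q)(\dd x_1^2+\dd y_1^2)$ for a continuous function $\lambda$. If $H'$ is $C^2$-close to $H$ then $\lambda$ takes both signs, and so $Q_q(H')=0$ at some $q$. This point is degenerate and violates~\ref{P1}. A local diffeomorphism of $\R^2$ does not help, since by the chain rule it only rescales the form in~\ref{P1}. Thus $(J,H')$ is not hypersemitoric for any $H'$ near $H$.
\end{example}

So the sign of the reduced Hessian has to be controlled along the spheres before we perturb.

\section{Every Hamiltonian \texorpdfstring{$\mbS^1$}{S1}-space has a hypersemitoric extension}\label{sec:extending}

\subsection{Preparations for the proof}

We first express parabolicity as a regular value condition. The quotient $(M\setminus N)/\mbS^1$ is a smooth three-manifold on which $J$ induces a submersion. It is therefore covered by charts $(x,y,t)$ with $t=J$, which we call \emph{adapted}. In such a chart an invariant function $H$ becomes a function $h(x,y,t)$, and we set
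\[
 \Phi_h:=(h_x,\ h_y,\ h_{xx}h_{yy}-h_{xy}^2).
\]
The singular orbits are given by $h_x=h_y=0$, and the reduced Hessian is the Hessian of $h$ in $(x,y)$. So the degenerate orbits are exactly the zeros of $\Phi_h$.

\begin{lemma}\label{lem:parabolic}
A zero of $\Phi_h$ at which $\dd\Phi_h$ is invertible is an orbit of parabolic points.
\end{lemma}

\begin{proof}
A rotation of $(x,y)$ rotates the first two components of $\Phi_h$ and preserves the third. So we may assume that $h_{xx}=h_{xy}=0$ at the zero. There we have
\[
 0\neq\det\dd\Phi_h=\det\begin{pmatrix}0&0&h_{xt}\\0&h_{yy}&h_{yt}\\h_{yy}h_{xxx}&*&*\end{pmatrix}=-h_{xt}\,h_{yy}^2\,h_{xxx}.
\]
Now $h_{yy}\neq0$ gives~\ref{P1}, and $h_{xxx}\neq0$ gives~\ref{P2} with $v$ a lift of $\partial_x$. The Hessian of $h-\kappa t$ in $(x,y,t)$ has determinant $-h_{yy}h_{xt}^2\neq0$, so its pullback to $M$ has rank three. This is~\ref{P3}.
\end{proof}

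\subsection{The non-free orbits}

\begin{proposition}\label{prop:nonfree}
There is an invariant function $H_1\colon M\to\R$ such that the degenerate points of $(J,H_1)$ form a closed subset of $M$ which is disjoint from $N$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} \emph{Choosing signs.}
Consider the graph whose vertices are the isolated fixed points and whose edges are the $\Z_k$-spheres, for all $k\geq2$. The spheres through a vertex are coordinate axes, so there are at most two of them. Hence the graph is a disjoint union of paths and cycles, and we can orient it so that at most one edge leaves and at most one edge enters each vertex. Set $\epsilon_Z=1$ if $J$ increases along the oriented edge $Z$, and $\epsilon_Z=-1$ if it decreases.

At each vertex $p$, order the coordinates in~\eqref{eq:J} so that the outgoing sphere, if any, is the $z$-axis and the incoming sphere, if any, is the $w$-axis. By~\eqref{eq:J},
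\begin{equation}\label{eq:signs}
 \epsilon_Z=\operatorname{sign}(m)\ \text{ if $Z$ leaves $p$},\qquad
 \epsilon_Z=\operatorname{sign}(-n)\ \text{ if $Z$ enters $p$}.
\end{equation}

\textbf{Step 2:} \emph{Isolated fixed points.}
On the ball around an isolated fixed point $p$ define
\begin{equation}\label{eq:H0}
 H_0:=\frac{|w|^2}{m}=\frac{2\,(J-J(p))}{mn}-\frac{|z|^2}{n}.
\end{equation}
The functions $J-J(p)$ and $H_0$ have the same span as $|z|^2$ and $|w|^2$. So $p$ is non-degenerate, and the other singular points in the ball are those of the two axes. By the first expression in~\eqref{eq:H0}, the reduced Hessian is definite with the sign of $m$ along the punctured $z$-axis. By the second, it is definite with the sign of $-n$ along the punctured $w$-axis. Thus the ball contains no degenerate point. A sphere $Z$ which meets the ball does so in one of the axes, and by~\eqref{eq:signs} the form $\epsilon_ZQ_q(H_0)$ is positive definite at all points $q\neq p$ of that axis.

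\textbf{Step 3:} \emph{Fixed surfaces.}
Let $\Sigma$ be a fixed surface. Take an invariant tubular neighborhood of $\Sigma$ which misses the spheres, with its invariant normal projection $\pi$ onto $\Sigma$. Choose a Morse function $f$ on $\Sigma$ and define $H_0:=f\circ\pi$ on this tube.

For $p\in\Sigma$ the planes $T_p\Sigma$ and $\ker\dd\pi(p)$ are the two weight spaces of $T_pM$. So they are $\om$-orthogonal, and $\dd^2J(p)$ is a definite form on the second one, with the first as its kernel. If $\dd f(p)\neq0$ then $\dd^2J(p)$ has rank two on $\ker\dd H_0(p)\supset\ker\dd\pi(p)$. If $\dd f(p)=0$ then $\dd^2H_0(p)$ is the non-degenerate form $\dd^2f(p)$ on the first plane. In both cases $p$ is non-degenerate.

The restriction of $J$ to each fiber of $\pi$ has a non-degenerate critical point at the center, so after shrinking the tube it has no other critical point. Off $\Sigma$, the projection $\pi$ then restricts to a submersion on each level of $J$. Hence, at a critical point of $f\circ\pi$ on such a level, the Hessian is the pullback of $\dd^2f$ by a surjection and has rank two. Thus the tube contains no degenerate point.

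\textbf{Step 4:} \emph{The $\Z_k$-spheres.}
Shrink the balls and tubes so that they are pairwise disjoint. After multiplying by an invariant cutoff function and shrinking them once more, we may assume that $H_0$ is an invariant function on all of $M$ which is given by the above formulas on the union $U$ of the open balls and tubes.

Let $d_Z$ be the distance to a sphere $Z$; its square is invariant, and is smooth near $Z$. Choose an invariant function $\chi_Z\geq0$ which is positive on the compact set $Z\setminus U$. We take its support so close to this set that it misses $\Fix$ and the other spheres, and that $\chi_Zd_Z^2$ is smooth. For $c>0$ set
\[
 H_1:=H_0+c\sum_Z\epsilon_Z\,\chi_Z\,d_Z^2 .
\]
If $q\in Z$ is not a pole and $v\in\nu_q$, then by Lemma~\ref{lem:sphere}
\[
 \epsilon_ZQ_q(H_1)(v)=\epsilon_ZQ_q(H_0)(v)+2c\,\chi_Z(q)\,|v|^2 .
\]
For $q\in U$ this form is positive definite by Step 2. On the compact set $Z\setminus U$ it is positive definite once $c$ is large. Fix $c$ large enough for all spheres.

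Near $\Fix$ we have $H_1=H_0$. So the degenerate points of $(J,H_1)$ avoid a neighborhood of $\Fix$ as well as all spheres, and by~\eqref{eq:closed} they form a closed subset of $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_1$ be as in Proposition~\ref{prop:nonfree}. Its degenerate orbits form a compact subset $K$ of $(M\setminus N)/\mbS^1$. Choose finitely many functions $\rho_i$, each compactly supported in an adapted chart $(x_i,y_i,t)$, such that the open sets $W_i:=\{\rho_i\neq0\}$ cover $K$. Let $a=(P_i)_i$ range over the finite-dimensional space of tuples of real polynomials of degree at most two in two variables, and set
\[
 H_a:=H_1+\sum_i\rho_i^3\,P_i(x_i,y_i),
\]
where each summand is pulled back to $M$ and extended by zero. This is a smooth invariant function, and it equals $H_1$ near $N$. On an orbit which lies in no $W_i$ it has the same $2$-jet as $H_1$. Therefore, for every $a$, all degenerate orbits of $(J,H_a)$ lie in $\bigcup_iW_i$.

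Fix $i$, write $h$ for $H_a$ in the $i$th chart, and define
\[
 \sigma_i(q,a):=(h_x,h_y,h_{xx},h_{xy},h_{yy})(q)\in\R^5,\qquad q\in W_i.
\]
The $2$-jet of $P_i$ at $q$ in the variables $(x,y)$ is arbitrary, and multiplication by $\rho_i^3$ is invertible on such jets because $\rho_i(q)\neq0$. So $\sigma_i(q,\cdot)$ is affine and onto, and $\sigma_i$ is a submersion. On $W_i$ we have
\[
 \Phi_h=\Psi\circ\sigma_i(\cdot,a),\qquad\text{where}\quad\Psi(u):=(u_1,\ u_2,\ u_3u_5-u_4^2).
\]
The map $\Psi\colon\R^5\to\R^3$ is a submersion at each point of $C:=\Psi^{-1}(0)\setminus\{0\}$, so $C$ is a submanifold with tangent spaces $\ker\dd\Psi$. By Theorem~\ref{thm:sard} there is an $a$ such that, for every $i$, the map $\sigma_i(\cdot,a)$ is transverse both to $\{0\}$ and to $C$. Set $H:=H_a$.

Since $\dim W_i=3<5$, the first condition says that $\sigma_i(\cdot,a)$ misses the origin. The second then says that $\dd\Phi_h$ is invertible at every zero of $\Phi_h$ in $W_i$. By Lemma~\ref{lem:parabolic}, all degenerate points of $(J,H)$ are parabolic. The degenerate orbits are isolated by the inverse function theorem. They stay away from $N$, so by~\eqref{eq:closed} they form a compact set, and hence there are finitely many.

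It remains to check integrability. At every singular orbit outside $N$, the differentials $\dd h_x$ and $\dd h_y$ are independent in a suitable adapted chart, because either $h_{xx}h_{yy}-h_{xy}^2\neq0$ or $\dd\Phi_h$ is invertible. So the singular points outside $N$ form a two-dimensional submanifold. Since $N$ has measure zero by Lemma~\ref{lem:structure}, the system $(M,\om,(J,H))$ is integrable. Finally, $J$ is proper since $M$ is compact, so the system is hypersemitoric.
\end{proof}

Since $H=H_1$ near $N$, the construction also determines the type of every non-free point.

\begin{corollary}
The system in Theorem~\ref{thm:main} can be chosen so that:
\begin{enumerate}
\item all isolated fixed points are elliptic-elliptic, and there are no focus-focus points;
\item all points of the $\Z_k$-spheres other than the poles are elliptic-regular;
\item $H$ restricts to a prescribed Morse function on each fixed surface, and the hyperbolic-elliptic points are the saddles of these functions. In particular, such points can be avoided if all fixed surfaces are spheres.
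\end{enumerate}
\end{corollary}

\begin{remark}
In addition to Theorem~\ref{thm:main}, Hohloch \& Palmer describe the fibers through the hyperbolic-regular and parabolic points of their particular system, and they exclude swallowtails~\cite[Corollary 5.14]{HP}. We make no such claims for the system constructed here.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:noncompact}}\label{sec:noncompact}

\begin{proof}[Proof of Theorem~\ref{thm:noncompact}]
We repeat the argument with locally finite families in place of finite ones, and with tubes whose radius may vary along the fixed surfaces. Three points need attention.

\emph{The graph.} A surface $Z$ from the proof of Lemma~\ref{lem:structure} need not be a sphere. However, $Z/\mbS^1$ is a connected one-manifold whose boundary points are the poles, and $J$ has no critical point in its interior. So it is an interval on which $J$ is strictly monotone. We regard it as an edge, and attach a new auxiliary vertex to each end which has no pole. All degrees are still at most two, so the components of the graph are cycles and possibly infinite paths. Steps 1--3 in the proof of Proposition~\ref{prop:nonfree} now apply as written.

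\emph{The constant $c$.} In Step 4, write each closed set $Z\setminus U$ as a locally finite union of compact invariant sets. For each of these add a term $c\,\epsilon_Z\chi\, d_Z^2$ with its own cutoff function $\chi$ and its own large constant $c$, keeping the supports locally finite in $M$. Every term contributes a positive semidefinite form to $\epsilon_ZQ_q(H_1)$, so the conclusion of Step 4 persists.

\emph{The parameter $a$.} In Section~\ref{sec:proof} the set $K$ is now only closed in $M/\mbS^1$. We use countably many $\rho_i$ whose compact supports are locally finite in $M/\mbS^1$, so that $H_a$ is still smooth and equal to $H_1$ near $N$. Choose the coefficients of all $P_i$ independently and uniformly in $[0,1]$. Each $\sigma_i$ involves only finitely many of them, so by Theorem~\ref{thm:sard} its two transversality conditions hold with probability one. Hence some $a$ satisfies them for all $i$. As before, $(J,H_a)$ is then integrable and all its degenerate points are parabolic.
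\end{proof}

\end{document}
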